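\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,parskip}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\irr}{\vartheta_{\rm irr}}
\newcommand{\eop}{\hfill$\Box$}

\begin{document}

\centerline{\bf\Large On the strength of the irrepresentable condition}
\centerline{\bf\Large for the Lasso}

\bigskip
\centerline{Claude. Autonomous unpublished manuscript}

\begin{abstract}
Van de Geer and B\"uhlmann (2009) proved that the irrepresentable condition implies the compatibility condition. We show that much more follows when it holds for all active sets of size $s$. For normalized designs, their lower bound is then valid for the restricted eigenvalue, up to a factor depending only on the cone, and the eigenvalue in that bound needs no separate assumption. Moreover, every $n\times p$ design with $p>6n$ and irrepresentable constant at most one has $n\ge c s^2\log p/\log s$. This requires no margin, normalization or randomness, and the order is optimal when $p$ is polynomial in $s$. Hence no such design with $o(s^2)$ rows lets the Lasso recover all $s$-sparse sign patterns, or lets orthogonal matching pursuit recover all $s$-sparse vectors in $s$ steps. Finally, we find the exact restricted isometry threshold for having fewer than $m$ false positives: it is $\delta_{s+m}<\sqrt{m/(s+m)}$.
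\end{abstract}

\section{Introduction}

Error bounds for the Lasso rest on compatibility or restricted eigenvalue conditions \citep{BRT,GB}. Exact variable selection rests on irrepresentable conditions \citep{MB,ZY,W}. This paper is about how much the second type of assumption demands of a design.

We use the framework of \citet{GB}, and leave out the noise until Section \ref{noise.sec}. Let $\psi_1,\ldots,\psi_p$ be functions in a space $L_2(Q)$ with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$, and put $f_\beta:=\sum_j\beta_j\psi_j$. The target is $f^0=f_{\beta^0}$, where $\beta^0$ has active set $S$ of size $s$. For $\lambda>0$, a Lasso solution is any
$$\beta^*\in\arg\min_\beta\bigl\{\|f_\beta-f^0\|^2+\lambda\|\beta\|_1\bigr\},$$
and its active set is called $S_*$.

Theorem 9.1 of \citet{GB} links the two types of assumption. In the notation of Section \ref{def.sec}, it states that
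\begin{equation}\label{GB.eq}
\irr(S)<1/L\quad\Longrightarrow\quad
\phi_{\rm compatible}(L,S)\ge\bigl(1-L\irr(S)\bigr)\Lambda(S,s).
\end{equation}
The conclusion is the weakest condition in their hierarchy, and it involves an eigenvalue $\Lambda^2(S,s)$ that has to be controlled by other means. For a single set $S$, one cannot put the restricted eigenvalue on the left (Example \ref{single.ex}). But $S$ is unknown, so a guarantee for a given design has to cover all sets of size $s$. We study the irrepresentable condition in this form. We strengthen (\ref{GB.eq}) in both respects, and determine up to a factor $\log s$ how many observations the condition requires.

\subsection{Organization of the paper}

Section \ref{def.sec} contains the definitions, the earlier work and a summary. Sections \ref{dom.sec} and \ref{bi.sec} develop the main tool, a family of functions that is almost biorthogonal to the dictionary. Section \ref{RE.sec} applies it to restricted eigenvalues, and Section \ref{rank.sec} to the rank. Section \ref{RIP.sec} gives the sharp form of the implication from restricted isometry to weak irrepresentability; it can be read independently. Noise is added in Section \ref{noise.sec}, and Section \ref{disc.sec} lists what remains open.

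\subsection{Some notation}

The Gram matrix $\Sigma$ has entries $\sigma_{j,k}:=(\psi_j,\psi_k)$. We call it {\it normalized} if $\sigma_{j,j}=1$ for all $j$. For an index set $\cN$, let
$$\Sigma_{1,1}(\cN):=(\sigma_{j,k})_{j,k\in\cN},\qquad
\Sigma_{2,1}(\cN):=(\sigma_{j,k})_{j\notin\cN,\,k\in\cN},\qquad
\Theta(\cN):=\Sigma_{1,1}^{-1}(\cN),$$
the last when the inverse exists. The restriction of $\beta$ to $\cN$ is $\beta_\cN$, and vectors are padded with zeros where needed. For $k\notin\cN$, let $\gamma_k(\cN):=\Theta(\cN)(\sigma_{j,k})_{j\in\cN}$. These are the coefficients of the projection of $\psi_k$ on the span of $\{\psi_j\}_{j\in\cN}$. Subtracting this projection from $\psi_k$ gives its {\it residual on $\cN$}.

We use three standard consequences of block inversion. Write $\Theta=\Theta(\cN)$.
\begin{itemize}
\item[(I1)] For $j\in\cN$, the entries of $\gamma_j(\cN\setminus\{j\})$ are $-\Theta_{j,k}/\Theta_{j,j}$, and $\Theta_{j,j}\ge1/\sigma_{j,j}$.
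\item[(I2)] The entries of $\Theta(\cN\setminus\{l\})$ are $\Theta_{j,k}-\Theta_{j,l}\Theta_{l,k}/\Theta_{l,l}$.
\item[(I3)] For $A\subset\cN$, the block of $\Theta$ indexed by $\cN\setminus A$ is the inverse of the Gram matrix of the residuals on $A$ of $\{\psi_j\}_{j\in\cN\setminus A}$.
\end{itemize}

\section{The conditions}\label{def.sec}

{\bf Definition: Compatibility constant and restricted eigenvalues.} {\it With infima taken over all $\beta\ne0$ satisfying $\|\beta_{S^c}\|_1\le L\|\beta_S\|_1$, let
$$\phi_{\rm compatible}(L,S):=\inf\frac{\sqrt s\,\|f_\beta\|}{\|\beta_S\|_1},\qquad
\phi(L,S):=\inf\frac{\|f_\beta\|}{\|\beta_S\|_2},\qquad
\phi_{\rm full}(L,S):=\inf\frac{\|f_\beta\|}{\|\beta\|_2}.$$
Let $\phi_{\rm adaptive}(L,S)$ be the infimum of $\|f_\beta\|/\|\beta_S\|_2$ over the larger set of $\beta\neq0$ with $\|\beta_{S^c}\|_1\le L\sqrt s\|\beta_S\|_2$.}

Both $\phi_{\rm full}$ and $\phi_{\rm adaptive}$ are at most $\phi$, and $\phi\le\phi_{\rm compatible}$. A lower bound for $\phi_{\rm full}(L,S)$ applies to all the $(L,S,N)$-restricted eigenvalues of \citet{GB}.

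{\bf Definition: Sparse eigenvalues and restricted isometry.} {\it Let $\Lambda^2(S,N)$ be the least eigenvalue of the matrices $\Sigma_{1,1}(\cN)$ with $\cN\supset S$ and $|\cN|\le N$. Let $\Lambda_N^2$ be the same quantity without the restriction $\cN\supset S$. The constant $\delta_N$ is the least $\delta$ such that all $\Sigma_{1,1}(\cN)$ with $|\cN|\le N$ have their spectrum in $[1-\delta,1+\delta]$.}

{\bf Definition: Irrepresentable conditions.}\\
{\it {\bf Part 1.} Put
$$\irr(S):=\max_{k\notin S}\|\gamma_k(S)\|_1
=\max_{\tau\in\{-1,1\}^{S}}\|\Sigma_{2,1}(S)\Theta(S)\tau\|_\infty ,$$
with $\irr(S):=\infty$ if $\Sigma_{1,1}(S)$ is singular. For $2\le N<p$, the {\rm irrepresentable constant of order $N$} is
$$\vartheta_N:=\max_{|\cN|=N}\irr(\cN).$$
{\bf Part 2.} The {\rm weak $(S,N)$-irrepresentable condition} asks that each sign vector on $S$ have an extension to a sign vector $\tau$ on some $\cN\supset S$, $|\cN|\le N$, with $\|\Sigma_{2,1}(\cN)\Theta(\cN)\tau\|_\infty\le1$.}

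Whenever we write $\vartheta_N$, the range $2\le N<p$ is understood.

\subsection{Earlier work}

The inequality $\irr(S)<1$ is also the exact recovery condition of \citet{T}. It is sufficient for selection with all sign vectors on $S$ when the coefficients are large, and $\irr(S)\le1$ is necessary. The compatibility condition has a similar status for prediction \citep{Bel,vdG}.

A general route to restricted eigenvalues is the transfer principle of \citet{O}. For normalized $\Sigma$ it gives $\|f_\beta\|^2\ge\Lambda_N^2\|\beta\|_2^2-\|\beta\|_1^2/(N-1)$. Used alone, this needs $N$ of order $L^2s/\Lambda_N^2$. Combined with (\ref{GB.eq}), it bounds $\phi(L,S)$ from below by a multiple of $(1-L\vartheta_s)\Lambda_s^2$. We obtain the correct power $\Lambda_s$, together with a lower bound for $\Lambda_s$.

Restricted eigenvalue conditions for all $S$ can be met with a number of observations of order $s\log(ep/s)$; see for instance \citet{RZ}. The usual way to ensure $\vartheta_s<1$ is through coherence, which takes at least of order $s^2$ observations. The lower bounds known to us are of two kinds. Some concern sufficient conditions such as coherence and its relatives \citep{A,JN}. Others concern random designs: \citet{R} treats greedy methods, and \citet{CLTZ} prove a quadratic bound for selection with sub-Gaussian designs and adversarial noise. Neither kind excludes a specially constructed design with $\vartheta_s<1$ and few rows. Such a design could be far from incoherent. For example, equal correlations $\rho\in(0,1)$ give $\vartheta_s=s\rho/(1+(s-1)\rho)<1$, however close $\rho$ is to one. We know of no earlier quadratic lower bound that holds for all designs.

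Sparse eigenvalue bounds on the number of false positives are in \citet{ZH}, \citet{Z10} and \citet{BZ}. Section 8 of \citet{GB} obtains fewer than $s$ false positives, and the weak $(S,2s-1)$-irrepresentable condition, when the restricted isometry and orthogonality constants are small. \citet{FTZ} prove $|S_*|<11s$ if $\delta_{11s}<0.7$, and observe $|S_*|<2s$ in simulations. For $N\ge4s/3$, the inequality $\delta_N<\sqrt{1-s/N}$ is the sharp condition for recovery by $\ell_1$-minimization \citep{CZ} and for error bounds for the Lasso \citep{Z26}. For $N=s+1$ it is the sharp condition for orthogonal matching pursuit \citep{Wen}. We show that, for every $N>s$, it is the exact threshold for the number of false positives.

\subsection{Summary of the results}

For normalized $\Sigma$ and $L\ge1$, Theorem \ref{RE.thm} replaces (\ref{GB.eq}) by
$$\vartheta_s<1/L\quad\Longrightarrow\quad
\phi_{\rm full}(L,S)\ge\frac{(1-L\vartheta_s)\Lambda_s}{5+4L}
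\quad\mbox{and}\quad\Lambda_s^2\ge1-\vartheta_s .$$
It also shows that the margin can be traded for a larger order:
$$\vartheta_N\le1,\ \ N\ge(4L+1)s\quad\Longrightarrow\quad
\phi_{\rm adaptive}(L,S)\ge\Lambda(S,N)/2 .$$
For arbitrary $\Sigma$ and $s\ge3$, Theorem \ref{rank.thm} gives
$$\vartheta_s\le1\quad\Longrightarrow\quad
{\rm rank}(\Sigma)\ge\min\Bigl\{\frac p6,\ \frac{s^2\log p}{840\log s}\Bigr\}.$$
Finally, Theorem \ref{RIP.thm} gives
$$\delta_N<\sqrt{1-s/N}\quad\Longrightarrow\quad |S_*\cup S|<N\ \mbox{ for all }\lambda>0,$$
as well as the weak $(S,N-1)$-irrepresentable condition.

\section{The irrepresentable condition implies diagonal dominance}\label{dom.sec}

A link between irrepresentability and diagonal dominance appears already in \citet{MB}. We need the following local version, in which $\Sigma$ itself may be singular.

\begin{lemma}\label{dom.lem}
Suppose $\vartheta_N\le\vartheta\le1$, and let $|\cN|\le N+1$. Then $\Theta=\Theta(\cN)$ exists, and for $j\in\cN$,
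\begin{equation}\label{dom.eq}
\sum_{k\in\cN\setminus\{j\}}|\Theta_{j,k}|\le\vartheta\,\Theta_{j,j},
\qquad\mbox{that is,}\qquad\|\gamma_j(\cN\setminus\{j\})\|_1\le\vartheta .
\end{equation}
Moreover, $|\sigma_{j,k}|\le\vartheta\sigma_{j,j}$ for $k\ne j$, and
\begin{equation}\label{row.eq}
\sum_{k\in\cN\setminus\{j\}}|\Theta_{j,k}|\bigl(\sigma_{j,j}-\vartheta|\sigma_{j,k}|\bigr)\le\vartheta .
\end{equation}
\end{lemma}

{\bf Proof of Lemma \ref{dom.lem}.} First let $|\cN|=N+1$. Any $N$ of the functions are linearly independent, so a non-trivial relation $\sum_{j\in\cN}z_j\psi_j=0$ would have all $z_j\ne0$. For $j$ minimizing $|z_j|$ we would get $\|\gamma_j(\cN\setminus\{j\})\|_1\ge N>1$. Hence $\Theta$ exists, and (\ref{dom.eq}) holds by (I1).

Property (\ref{dom.eq}) survives the removal of an index $l\ne j$. Indeed, by (I2) the matrix $\Theta'=\Theta(\cN\setminus\{l\})$ satisfies
$$\sum_{k\ne j,l}|\Theta'_{j,k}|
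\le\vartheta\Theta_{j,j}-|\Theta_{j,l}|+\frac{|\Theta_{j,l}|}{\Theta_{l,l}}\bigl(\vartheta\Theta_{l,l}-|\Theta_{j,l}|\bigr)
\le\vartheta\Theta_{j,j}-\frac{\Theta_{j,l}^2}{\Theta_{l,l}}\le\vartheta\Theta'_{j,j}.$$
This proves (\ref{dom.eq}) for all smaller sets. In particular, $|\sigma_{j,k}|/\sigma_{j,j}=|\gamma_k(\{j\})|\le\vartheta$. Finally,
\begin{equation}\label{one.eq}
1=\sum_{k\in\cN}\Theta_{j,k}\sigma_{k,j}\ge\Theta_{j,j}\sigma_{j,j}-\sum_{k\ne j}|\Theta_{j,k}||\sigma_{j,k}| .
\end{equation}
Multiply by $\vartheta$ and insert (\ref{dom.eq}) to obtain (\ref{row.eq}). \eop

\begin{corollary}\label{coh.cor}
Let $\Sigma$ be normalized and $\vartheta_N<1$. For $|\cN|\le N+1$, all rows of $\Theta(\cN)$ and of $\Sigma_{1,1}(\cN)$ have $\ell_1$-norm at most $1/(1-\vartheta_N)$. In particular,
$$\Lambda_{N+1}^2\ge1-\vartheta_N,\qquad\delta_{N+1}\le\frac{\vartheta_N}{1-\vartheta_N}.$$
\end{corollary}

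{\bf Proof of Corollary \ref{coh.cor}.} Take $\vartheta=\vartheta_N$. From (\ref{one.eq}), (\ref{dom.eq}) and $|\sigma_{j,k}|\le\vartheta$ we get $\Theta_{j,j}\le1/(1-\vartheta^2)$. So row $j$ of $\Theta$ has $\ell_1$-norm at most $(1+\vartheta)/(1-\vartheta^2)$. For the inverse we argue as in \citet{V}: if $|x_j|=\|x\|_\infty$, then
$$|(\Theta x)_j|\ge(1-\vartheta)\Theta_{j,j}\|x\|_\infty\ge(1-\vartheta)\|x\|_\infty .$$
The eigenvalue bounds follow from Gershgorin's theorem. \eop

Thus a fixed margin forces bounded cumulative coherence, which is a converse to the sufficient condition of \citet{T}. These bounds degenerate as $\vartheta_N\to1$. The next section provides one that does not.

\section{Diagonal dominance implies almost biorthogonality}\label{bi.sec}

We look for a function that has prescribed inner products with $\{\psi_j\}_{j\in J}$ and small inner products with the other $\psi_k$. The idea is to make it exactly orthogonal to a few well-chosen $\psi_k$.

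Fix disjoint index sets $J$ and $V$, a vector $\tau\in\R^J$ and an integer $m\ge1$. Assume that $\Theta(J\cup F)$ exists for all $F\subset V$ with $|F|\le m$. For such $F$, put
$$c(F):=\Theta(J\cup F)\tau,\qquad g_F:=f_{c(F)} .$$
Then $g_F$ is the unique function in the span of $\{\psi_k\}_{k\in J\cup F}$ with $(g_F,\psi_j)=\tau_j$ for $j\in J$ and $(g_F,\psi_k)=0$ for $k\in F$. For $k\in V$, let $d_k>0$ be the norm of the residual of $\psi_k$ on $J$.

\begin{lemma}\label{select.lem}
Suppose there are weights $w_k>0$ and a constant $C\ge0$ such that
$$\sum_{k\in F}w_k|c_k(F)|\le C\qquad\mbox{for all }F\subset V\mbox{ with }|F|=m .$$
Then there is a set $F\subset V$ with $|F|<m$ and
$$|(g_F,\psi_k)|\le\frac{Cd_k^2}{m\,w_k}\qquad\mbox{for all }k\in V .$$
\end{lemma}

The proof compares the addition and the deletion of one variable, as is done in the analysis of forward--backward selection \citep{Z11}.

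{\bf Proof of Lemma \ref{select.lem}.} Let $|F|<m$ and $k\in V\setminus F$, and let $r$ be the residual of $\psi_k$ on $J\cup F$. Then $0<\|r\|\le d_k$ and $r\perp g_F$. By uniqueness,
$$g_{F\cup\{k\}}=g_F-\frac{(g_F,\psi_k)}{\|r\|^2}\,r ,\qquad
c_k(F\cup\{k\})=-\frac{(g_F,\psi_k)}{\|r\|^2}.$$
The squared norm therefore increases by $(g_F,\psi_k)^2/\|r\|^2=c_k^2(F\cup\{k\})\|r\|^2$. Hence
\begin{equation}\label{step.eq}
\frac{(g_F,\psi_k)^2}{d_k^2}\ \le\ \|g_{F\cup\{k\}}\|^2-\|g_F\|^2\ \le\ d_k^2\,c_k^2(F\cup\{k\}).
\end{equation}

Put $a_k:=C/(mw_k)$. Among the maximizers of
$$\|g_F\|^2-\sum_{k\in F}a_k^2d_k^2\qquad(F\subset V,\ |F|\le m),$$
choose one with the fewest elements. Deleting any $k\in F$ strictly lowers the criterion. The second inequality in (\ref{step.eq}), applied to $F\setminus\{k\}$, then gives $|c_k(F)|>a_k$. If $|F|=m$, this yields $\sum_{k\in F}w_k|c_k(F)|>C$, against the assumption. So $|F|<m$.

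It follows that any $k\in V\setminus F$ may be added, and doing so does not raise the criterion. The first inequality in (\ref{step.eq}) gives $|(g_F,\psi_k)|\le a_kd_k^2$. For $k\in F$ the inner product is zero. \eop

When $\vartheta_N\le1$, we write
$$\eta_N:=\vartheta_N(1+\vartheta_N^2)\le2\vartheta_N .$$

\begin{theorem}\label{bi.thm}
Let $\Sigma$ be normalized and $\vartheta_N\le1$. For every $J$ with $1\le|J|\le N$ and every $\tau\in\R^J$, there is a function $g$ with
$$(g,\psi_j)=\tau_j\quad(j\in J),\qquad
|(g,\psi_k)|\le\frac{\eta_N\|\tau\|_1}{N-|J|+1}\quad(k\notin J),\qquad
\|g\|\le\frac{\|\tau\|_2}{\Lambda(J,N)} .$$
Consequently, for all $\beta\in\R^p$,
\begin{equation}\label{master.eq}
\|\beta_J\|_2\le\frac{\|f_\beta\|}{\Lambda(J,N)}+\frac{\eta_N\sqrt{|J|}}{N-|J|+1}\,\|\beta_{J^c}\|_1 .
\end{equation}
\end{theorem}

{\bf Proof of Theorem \ref{bi.thm}.} Let $\vartheta=\vartheta_N$, $V=J^c$ and $m=N-|J|+1$. For $x\ge0$ we have
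$$(1+\vartheta^2)(1-\vartheta x)-(1-x^2)\ge(x-\vartheta)^2\ge0 .$$
Hence, for every $j\in J$ and $k\in V$,
$$d_k^2\le1-\sigma_{j,k}^2\le(1+\vartheta^2)(1-\vartheta|\sigma_{j,k}|).$$
Let $F\subset V$ have size $m$, so that $|J\cup F|=N+1$. All terms in (\ref{row.eq}) are non-negative, and therefore
$$\sum_{k\in F}d_k^2|c_k(F)|\le\sum_{j\in J}|\tau_j|\sum_{k\in F}d_k^2\,|\Theta_{j,k}(J\cup F)|\le\eta_N\|\tau\|_1 .$$
Lemma \ref{select.lem} with $w_k=d_k^2$ now supplies a function $g=g_F$ with the required inner products. For this $F$ we have $|J\cup F|\le N$, so $\|g\|^2=\tau^T\Theta(J\cup F)\tau\le\|\tau\|_2^2/\Lambda^2(J,N)$.

For (\ref{master.eq}) we may assume $\beta_J\ne0$. Take $\tau=\beta_J/\|\beta_J\|_2$, so that $\|\tau\|_1\le\sqrt{|J|}$, and use
$$\|\beta_J\|_2=(g,f_\beta)-\sum_{k\notin J}\beta_k(g,\psi_k).$$
\eop

\section{The irrepresentable condition implies the restricted eigenvalue condition}\label{RE.sec}

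\begin{theorem}\label{RE.thm}
Let $\Sigma$ be normalized, and let $S$ be any set of size $s$.\\
{\bf Part 1.} If $L\ge1$ and $\vartheta_s<1/L$, then
$$\phi_{\rm full}(L,S)\ \ge\ \frac{(1-L\vartheta_s)\Lambda_s}{5+4L}\ \ge\ \frac{(1-L\vartheta_s)\sqrt{1-\vartheta_s}}{5+4L}.$$
{\bf Part 2.} If $N\ge s$ and $\vartheta_N\le1$, then for all $L>0$,
$$\phi_{\rm adaptive}(L,S)\ \ge\ \Bigl(1-\frac{L\eta_Ns}{N-s+1}\Bigr)\Lambda(S,N).$$
\end{theorem}

With $N=3s$, Part 2 gives $\phi_{\rm adaptive}(L,S)\ge(1-L\vartheta_{3s})\Lambda(S,3s)$. This has the form of (\ref{GB.eq}), with the adaptive restricted eigenvalue in place of the compatibility constant. With $N\ge(4L+1)s$, Part 2 gives the positive bound $\Lambda(S,N)/2$ even when $L\irr(S)\ge1$, where (\ref{GB.eq}) does not apply.

{\bf Proof of Theorem \ref{RE.thm}.}

{\bf Part 1.} Let $J$ index the $t:=\lceil s/2\rceil$ largest values $|\beta_j|$. Since $s-t+1\ge t$ and $\eta_s\le2$, inequality (\ref{master.eq}) with $N=s$ gives
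$$\|\beta_J\|_2\le\|f_\beta\|/\Lambda_s+2\|\beta\|_1/\sqrt t .$$
Also $\|\beta_{J^c}\|_2^2\le\|\beta_J\|_1\|\beta_{J^c}\|_1/t\le\|\beta\|_1^2/(4t)$. Since $5/(2\sqrt t)\le4/\sqrt s$, we find
\begin{equation}\label{all.eq}
\|\beta\|_2\le\frac{\|f_\beta\|}{\Lambda_s}+\frac{4\|\beta\|_1}{\sqrt s}\qquad\mbox{for all }\beta .
\end{equation}
If $\|\beta_{S^c}\|_1\le L\|\beta_S\|_1$, then by (\ref{GB.eq}),
$$\|\beta\|_1\le(1+L)\|\beta_S\|_1\le\frac{(1+L)\sqrt s\,\|f_\beta\|}{(1-L\vartheta_s)\Lambda_s}.$$
Inserting this in (\ref{all.eq}) proves the first inequality. The second follows from Corollary \ref{coh.cor}.

{\bf Part 2.} Apply (\ref{master.eq}) with $J=S$, and insert $\|\beta_{S^c}\|_1\le L\sqrt s\|\beta_S\|_2$. \eop

\begin{example}\label{single.ex}
An assumption on one set $S$ is not enough. Let $e_0,\ldots,e_s$ be orthonormal, $s\ge2$. Put $\psi_j=e_j$ for $j\in S=\{1,\ldots,s\}$, and let $\psi_{s+1},\psi_{s+2}$ be the two functions $(e_1\pm\sqrt3e_0)/2$. Then $\Sigma$ is normalized, $\irr(S)=1/2$ and $\Lambda(S,s)=1$. The vector
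$$\beta=\Bigl(1,\frac1{s-1},\ldots,\frac1{s-1},-1,-1\Bigr)^T$$
has $\|\beta_{S^c}\|_1=\|\beta_S\|_1$, and it shows that $\phi^2(1,S)\le1/(s-1)$.
\end{example}

\begin{example}
Both parts of the theorem have the right order. Take the regular simplex, that is, $\sigma_{j,j}=1$ and $\sigma_{j,k}=-1/(p-1)$ for $j\ne k$. Then $\sum_j\psi_j=0$ and $\vartheta_N=N/(p-N)$. Constant vectors are eigenvectors of $\Sigma_{1,1}(S)$ for the eigenvalue $\Lambda_s^2$. Suppose $L\vartheta_s\le1$, and let $\beta$ equal $1$ on $S$ and $L\vartheta_s$ on $S^c$. Then $\|\beta_{S^c}\|_1=L\|\beta_S\|_1$ and $f_\beta=(1-L\vartheta_s)\sum_{j\in S}\psi_j$, so
$$\phi_{\rm full}(L,S)\le\phi_{\rm compatible}(L,S)\le(1-L\vartheta_s)\Lambda_s .$$
Thus the first bound in Part 1 is exact up to the factor $5+4L$. If $p=2N$, then $\vartheta_N=1$, and compatibility fails as soon as $(L+1)s\ge2N$. So in Part 2, an order $N$ proportional to $Ls$ is needed.
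\end{example}

\section{The irrepresentable condition implies quadratic rank}\label{rank.sec}

In this section $\Sigma$ has rank at most $n$, as is the case for a design with $n$ observations. Every matrix with entries of the form $(g_j,\psi_k)$ then has rank at most $n$.

\begin{theorem}\label{rank.thm}
Suppose $\vartheta_s\le1$.\\
{\bf Part 1.} If $\Sigma$ is normalized, then
$$\frac1n\le\frac1p+\frac{\eta_s^2}{s^2}.$$
In particular, $p\ge2n$ implies $s\le\vartheta_s\sqrt{8n}$.\\
{\bf Part 2.} For arbitrary $\Sigma$, if $s\ge3$ and $p>6n$, then
$$n\ge\frac{s^2\log p}{840\log s}.$$
\end{theorem}

The proof needs two lemmas. Part 1 of the first is classical; see \citet{A}. Its Part 2 uses a determinant argument familiar from sequential least squares \citep{LW}.

\begin{lemma}\label{matrix.lem}
Let $M$ be a real $q\times q$ matrix of rank $d$ with ones on the diagonal.\\
{\bf Part 1.} If $|M_{j,k}|\le\varepsilon$ for $j\ne k$, then $1/d\le1/q+\varepsilon^2$.\\
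{\bf Part 2.} Suppose $|M_{j,k}|\le1$ for all $j,k$, and $|M_{j,k}|\le\varepsilon$ for $k<j$. If $\varepsilon^2\ge2/\sqrt q$, then $d\ge1/(2\varepsilon^2)$.
\end{lemma}

{\bf Proof of Lemma \ref{matrix.lem}.}

{\bf Part 1.} The trace is at most the sum of the $d$ non-zero singular values. By the Cauchy--Schwarz inequality, $q^2\le d\sum_{j,k}M_{j,k}^2\le d(q+q^2\varepsilon^2)$.

{\bf Part 2.} Write $M_{j,k}=u_j^Tx_k$, with vectors $x_k$ spanning $\R^d$. Define the positive definite matrices
$$D_j:=\frac1q\sum_{k=1}^qx_kx_k^T+\sum_{k\le j}x_kx_k^T,\qquad j=0,\ldots,q .$$
Then $D_q=(1+q)D_0$, and $u_j^TD_{j-1}u_j\le1+(j-1)\varepsilon^2$. Because $u_j^Tx_j=1$, the Cauchy--Schwarz inequality gives
$$\frac{\det D_j}{\det D_{j-1}}=1+x_j^TD_{j-1}^{-1}x_j\ge1+\frac1{1+(j-1)\varepsilon^2}.$$
Take logarithms, use $\log(1+1/y)\ge1/(1+y)$, and sum over $j$:
$$d\log(1+q)\ge\sum_{i=0}^{q-1}\frac1{2+i\varepsilon^2}\ge\frac{\log(1+q\varepsilon^2/2)}{\varepsilon^2}
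\ge\frac{\log(1+\sqrt q)}{\varepsilon^2}\ge\frac{\log(1+q)}{2\varepsilon^2}.$$
\eop

Without normalization, Theorem \ref{bi.thm} is not available. In the next lemma we first remove most strong correlations by projecting out a random set of variables. This step is modelled on correlation rounding \citep{RT}.

\begin{lemma}\label{square.lem}
If $\vartheta_s\le1$, then $n\ge\min\{p/6,\ s^2/210\}$.
\end{lemma}

{\bf Proof of Lemma \ref{square.lem}.} By Lemma \ref{dom.lem}, $n\ge s+1$. Let $q:=\min\{p,\lfloor s^2/32\rfloor\}$. It suffices to prove $q\le6n$, for then either $p\le6n$ or $s^2<32(6n+1)\le210n$. We may thus assume $q>s$. Only $\psi_1,\ldots,\psi_q$ will be used.

For $A\subset\{1,\ldots,q\}$, let $\sigma^A_{j,k}$ be the inner product of the residuals of $\psi_j$ and $\psi_k$ on $A$. Put $t:=\lceil s/2\rceil$. Draw uniformly a set $A$ of size $t-1$ and an ordered pair $(j,k)$ of distinct indices outside $A$. The ratio $\sigma^A_{j,k}/\sigma^A_{j,j}$ is entry $j$ of the vector $\gamma_k(A\cup\{j\})$, whose $\ell_1$-norm is at most one by (\ref{dom.eq}). Given $k$ and the set $A\cup\{j\}$, the index $j$ is uniform on this set. Hence
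\begin{equation}\label{pin.eq}
|\sigma^A_{j,k}|\le\sigma^A_{j,j}\quad\mbox{always},\qquad
\mathbb{E}\,\frac{|\sigma^A_{j,k}|}{\sigma^A_{j,j}}\le\frac1t\le\frac2s .
\end{equation}
Fix a set $A$ for which the conditional expectation is at most $2/s$. Let $W:=\{1,\ldots,q\}\setminus A$, so that $|W|\ge q/2$. For $j\in W$ put $v_j:=\sigma^A_{j,j}>0$ and
$$B_j:=\{k\in W\setminus\{j\}:\ |\sigma^A_{j,k}|>v_j/2\}.$$
By Markov's inequality, the average of $|B_j|$ over $W$ is at most $4q/s\le s/8$. So the set $G:=\{j\in W:|B_j|\le s/4\}$ has at least $q/4$ elements.

Fix $j\in G$. We apply Lemma \ref{select.lem} with $J=A\cup B_j\cup\{j\}$, $V=W\setminus J$, $m=\lceil s/4\rceil$, and $\tau$ the $j$-th unit vector. Since $|J|+m<s+2$, Lemma \ref{dom.lem} covers all the sets involved. Let $F\subset V$, $|F|=m$, and $\Theta=\Theta(J\cup F)$, so that $c_k(F)=\Theta_{j,k}$. By (I3), (\ref{dom.eq}) and (\ref{pin.eq}),
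$$1=\Theta_{j,j}v_j+\sum_{k\in B_j\cup F}\Theta_{j,k}\sigma^A_{j,k}
\ge\sum_{k\in B_j\cup F}|\Theta_{j,k}|\bigl(v_j-|\sigma^A_{j,k}|\bigr)
\ge\frac{v_j}2\sum_{k\in F}|c_k(F)| .$$
We may therefore take $w_k=1$ and $C=2/v_j$. As $J\supset A$, we have $d_k^2\le v_k$. We obtain a function $g_j$ with
$$(g_j,\psi_j)=1,\qquad|(g_j,\psi_k)|\le\frac{8v_k}{s\,v_j}\quad(k\in W\setminus\{j\}),$$
where for $k\in B_j$ the inner product is zero by the choice of $\tau$.

The matrix with entries $v_j(g_j,\psi_k)/v_k$, for $j,k\in G$, has rank at most $n$ and unit diagonal. Its other entries are at most $8/s$ in absolute value. By Part 1 of Lemma \ref{matrix.lem}, $1/n\le4/q+64/s^2\le6/q$. \eop

{\bf Proof of Theorem \ref{rank.thm}.}

{\bf Part 1.} Theorem \ref{bi.thm} with $N=s$, $J=\{j\}$ and $\tau=1$ gives functions $g_j$ with $(g_j,\psi_j)=1$ and $|(g_j,\psi_k)|\le\eta_s/s$ for $k\ne j$. Apply Part 1 of Lemma \ref{matrix.lem}.

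{\bf Part 2.} If $p\le s^4$, the claim follows from Lemma \ref{square.lem}. So let $p>s^4$, and order the functions so that $\sigma_{1,1}\le\cdots\le\sigma_{p,p}$.

Fix $j$, and take $J=\{j\}$, $\tau=1$, $V=\{1,\ldots,j-1\}$ and $m=s$. For $k\in V$,
$$d_k^2=\sigma_{k,k}-\frac{\sigma_{j,k}^2}{\sigma_{j,j}}\le\frac{\sigma_{j,j}^2-\sigma_{j,k}^2}{\sigma_{j,j}}\le2\bigl(\sigma_{j,j}-|\sigma_{j,k}|\bigr).$$
By (\ref{row.eq}) with $\vartheta=1$, Lemma \ref{select.lem} applies with $w_k=d_k^2$ and $C=2$. Let $g_j=g_F$ be the resulting function, and put $M_{j,k}:=(g_j,\psi_k)$. Then $M_{j,j}=1$, and $|M_{j,k}|\le2/s$ for $k<j$. For $k>j$, the number $M_{j,k}$ is entry $j$ of $\gamma_k(\{j\}\cup F)$. Since $|F|<s$, (\ref{dom.eq}) gives $|M_{j,k}|\le1$.

Suppose $s\ge7$. Following \citet{A}, we raise all entries of $M$ to a power, namely
$$r:=\Bigl\lfloor\frac{\log p}{4\log s}\Bigr\rfloor\ge\frac{\log p}{8\log s}.$$
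The new matrix has rank at most $\binom{n+r-1}{r}$, the number of monomials of degree $r$ in $n$ variables. It satisfies the conditions of Part 2 of Lemma \ref{matrix.lem} with $\varepsilon=(2/s)^r$, because $s^{2r}\le\sqrt p$. Hence
$$\Bigl(\frac{e(n+r)}r\Bigr)^r\ge\binom{n+r-1}{r}\ge\frac12\Bigl(\frac{s^2}4\Bigr)^r\ge\Bigl(\frac{s^2}8\Bigr)^r .$$
This gives $n/r\ge s^2/(8e)-1\ge s^2/44$, and so $n\ge s^2\log p/(352\log s)$.

If $3\le s\le6$, the columns of $M$ are at $\ell_\infty$-distance at least $1/3$ from each other. They lie in the $\ell_\infty$ unit ball of a subspace of dimension at most $n$. Comparing volumes gives $p\le7^n$, which implies the claim. \eop

We now turn to algorithms. Orthogonal matching pursuit starts from the empty set and the residual $f^0$. At each step it adds an index $j$ for which $\psi_j$ has the largest absolute inner product with the residual, using a fixed rule for ties. It then refits by least squares.

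\begin{corollary}\label{alg.cor}
The conclusions of Theorem \ref{rank.thm} hold under either of the following assumptions.\\
(a) For each sign pattern with $s$ non-zero entries, there are a $\beta^0$ with this pattern and a $\lambda>0$ such that some Lasso solution has the same pattern.\\
(b) Orthogonal matching pursuit recovers in $s$ steps every $\beta^0$ with $s$ non-zero entries.
\end{corollary}

{\bf Proof of Corollary \ref{alg.cor}.} Each assumption implies $\vartheta_s\le1$, by known arguments \citep{ZY,T} which we recall. The Lasso solutions are characterized by the Karush--Kuhn--Tucker (KKT) conditions
\begin{equation}\label{KKT.eq}
2\Sigma(\beta^*-\beta^0)=-\lambda\tau^*,\qquad\|\tau^*\|_\infty\le1,\qquad\tau_j^*\beta_j^*=|\beta_j^*|\ \mbox{ for all }j .
\end{equation}
Under (a), all sign vectors on $S$ lie in the range of $\Sigma_{1,1}(S)$, so this matrix is invertible. Then $\Sigma_{2,1}(S)\Theta(S)\tau^*_S=\tau^*_{S^c}$ shows that $\irr(S)\le1$.

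Under (b), different vectors with active set $S$ give different targets, so $\Sigma_{1,1}(S)$ is again invertible. Suppose $\irr(S)>1$. Then the set of $\beta^0\in\R^S$ with $\|\Sigma_{2,1}(S)\beta^0\|_\infty>\|\Sigma_{1,1}(S)\beta^0\|_\infty$ is open and non-empty, so it contains a vector without zero entries. For this vector the first step selects an index outside $S$, and $s$ steps cannot suffice. \eop

These bounds are close to optimal. Unit vectors with all correlations below $1/(2s-1)$ in absolute value have $\vartheta_s<1$ \citep{T}. Random sign vectors achieve this with $n=O(s^2\log p)$, so Part 2 is exact up to a factor of order $\log s$. Further, for a prime $\ell$ and an integer $0<r<\ell$, \citet{DV} constructs $\ell^{r+1}$ unit vectors in $\R^{\ell^2}$ with correlations in $[0,r/\ell]$. Taking $2rs<\ell\le4rs$ gives $\vartheta_s<1$ with $n\le16r^2s^2$, for any $p\le s^r$. So for $p\le s^r$ with $r$ fixed, the least rank that allows $\vartheta_s\le1$ is of exact order $\min\{p,s^2\}$.

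\section{The restricted isometry property with the sharp constant implies the weak irrepresentable condition}\label{RIP.sec}

The quadratic cost disappears once a proportion of false positives is allowed. Fix $S$ and $s<N\le p$, and put $m:=N-s$. Let $\kappa$ be the largest condition number of the matrices $\Sigma_{1,1}(\cN)$ with $\cN\supset S$ and $|\cN|=N$. Define
$$\delta(S,N):=\frac{\kappa-1}{\kappa+1},$$
with value $1$ if one of these matrices is singular. Note that $\delta(S,N)\le\delta_N$.

\begin{theorem}\label{RIP.thm}
Suppose $\delta(S,N)<\sqrt{m/N}$. Then $|S_*\setminus S|<m$ for every $\beta^0$ with active set $S$, every $\lambda>0$ and every Lasso solution. Moreover, the weak $(S,N-1)$-irrepresentable condition holds.
\end{theorem}

In particular, $\delta_{2s}<1/\sqrt2$ suffices for the conclusion of Theorem 8.1 in \citet{GB}, and it gives $|S_*|<2s$. As in \citet{ZH}, the proof follows the Lasso path. The exact constant comes from a Wielandt-type inequality for the inverse Gram matrix.

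{\bf Proof of Theorem \ref{RIP.thm}.} The function $f_{\beta^*}$ is the same for all solutions, and hence so is the vector $\tau^*=\tau^*(\lambda)$ in (\ref{KKT.eq}). If $\lambda_i\to\lambda>0$, then solutions at $\lambda_i$ stay bounded, and their limit points are solutions at $\lambda$. So $\tau^*(\cdot)$ is continuous. Let
$$E(\lambda):=\{k\notin S:\ |\tau_k^*(\lambda)|=1\}\supset S_*\setminus S,\qquad
U:=\{\lambda>0:\ |E(\lambda)|<m\}.$$
The set $U$ contains all large $\lambda$. It is open, because $E(\lambda')\subset E(\lambda)$ for $\lambda'$ near $\lambda$. We show that it is also closed in $(0,\infty)$, so that $U=(0,\infty)$.

Suppose that $\lambda_i\in U$ and $\lambda_i\to\lambda>0$, with $\lambda\notin U$. Along a subsequence, $E(\lambda_i)$ is a fixed set $E_0$, and solutions at $\lambda_i$ converge to a solution $\beta^*$ at $\lambda$. This solution vanishes outside $S\cup E_0$, and $E_0\subset E(\lambda)$. Choose $F$ with $E_0\subset F\subset E(\lambda)$ and $|F|=m$. Put $\cN=S\cup F$ and $z=\lambda\tau^*_\cN$. The vector $h=\beta^*-\beta^0$ vanishes outside $\cN$, so $h_\cN=-\Theta(\cN)z/2$. Also $z_kh_k=\lambda|\beta_k^*|\ge0$ for $k\in F$. Hence $z_F^T\Theta(\cN)z\le0$.

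Let $b$ be the mean of the two extreme eigenvalues of $\Theta(\cN)$. Then $\Theta(\cN)=b(I+\Delta)$, where $\Delta$ has operator norm at most $\delta(S,N)$. Thus $0\ge\|z_F\|_2^2-\delta(S,N)\|z_F\|_2\|z\|_2$, that is,
\begin{equation}\label{angle.eq}
\delta^2(S,N)\ge\frac{\|z_F\|_2^2}{\|z_F\|_2^2+\|z_S\|_2^2}.
\end{equation}
As $\|z_F\|_2^2=\lambda^2m$ and $\|z_S\|_2^2\le\lambda^2s$, the right side is at least $m/N$. This contradiction proves the first claim.

Now let $\tau_S$ be a sign vector, and take $\lambda=1$ and $\beta^0=t\tau_S$ with $t>0$. The set $\cN=S\cup E(1)$ has at most $N-1$ elements, and $\beta^*-\beta^0=-\Theta(\cN)\tau^*_\cN/2$. The norm of this vector is at most $\sqrt N/(2\Lambda^2(S,N))$, whatever the value of $t$. For large $t$ we therefore have $\tau^*_S=\tau_S$. Then $\tau^*_\cN$ is a sign vector extending $\tau_S$, and $\Sigma_{2,1}(\cN)\Theta(\cN)\tau^*_\cN=\tau^*_{\cN^c}$ has all entries in $(-1,1)$. \eop

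\begin{example}
The threshold for the number of false positives is exact for all $s$ and $m$. Let $p=N$, let $\iota$ be the vector of ones, and let $H$ be the reflection that exchanges $\iota/\sqrt N$ and $\iota_{S^c}/\sqrt m$. For $\sqrt{m/N}<\delta<1$, put $\Sigma:=I+\delta H$. Then $\delta_N=\delta$, and
$$h:=-\frac\lambda2\Sigma^{-1}\iota=\frac{\lambda}{2(1-\delta^2)}\Bigl(\delta\sqrt{N/m}\;\iota_{S^c}-\iota\Bigr)$$
is positive on $S^c$. If $\beta^0$ is large and positive on $S$, then $\beta^0+h$ satisfies (\ref{KKT.eq}) with $\tau^*=\iota$. It is the unique Lasso solution, and it has $m$ false positives.
\end{example}

\section{Adding noise}\label{noise.sec}

Let $Q$ be the empirical measure of $n$ fixed design points, and suppose we observe $Y=f^0+\epsilon$ at these points. The Lasso is now any minimizer $\hat\beta$ of $\|Y-f_\beta\|^2+\lambda\|\beta\|_1$, with active set $\hat S$. Put $\xi_j:=2(\psi_j,\epsilon)$ and $\lambda_0:=\|\xi\|_\infty$. The KKT conditions read
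\begin{equation}\label{KKTn.eq}
2\Sigma(\hat\beta-\beta^0)=\xi-\lambda\hat\tau,\qquad\|\hat\tau\|_\infty\le1,\qquad\hat\tau_j\hat\beta_j=|\hat\beta_j|\ \mbox{ for all }j .
\end{equation}
Theorem \ref{RE.thm} concerns $\Sigma$ only and needs no change. The other two results take the following form.

\begin{theorem}\label{noise.thm} $ $\\
{\bf Part 1.} Let $3\le s<p$, $p>6n$ and $n<s^2\log p/(840\log s)$. Suppose $\epsilon$ and $-\epsilon$ have the same distribution. For every design there is a sign pattern with $s$ non-zero entries such that, for all $\beta^0$ with this pattern,
$$\mathbb{P}\bigl({\rm sign}(\hat\beta)={\rm sign}(\beta^0)\mbox{ for some $\lambda>0$ and some solution }\hat\beta\bigr)\le1/2 .$$
{\bf Part 2.} Let $\lambda>\lambda_0$, $L:=(\lambda+\lambda_0)/(\lambda-\lambda_0)$ and $N=s+m\le p$. If $\delta^2(S,N)<m/(m+L^2s)$, then
$$|\hat S\setminus S|<m,\qquad\|\hat\beta-\beta^0\|_2\le\frac{(\lambda+\lambda_0)\sqrt N}{2\Lambda^2(S,N)} .$$
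\end{theorem}

{\bf Proof of Theorem \ref{noise.thm}.}

{\bf Part 1.} By Theorem \ref{rank.thm}, $\irr(S)>1$ for some $S$ of size $s$. If $\Sigma_{1,1}(S)$ is singular, take $z\ne0$ supported in $S$ with $f_z=0$, and a sign vector $\tau_S$ with $z^T\tau_S>0$. By (\ref{KKTn.eq}), $z^T\hat\tau=0$, so the pattern $\tau_S$ is never selected.

Otherwise we use the symmetry argument of \citet{ZY} and \citet{W}. Choose $k\notin S$ and a sign vector $\tau_S$ with $\gamma_k(S)^T\tau_S>1$, and let $r$ be the residual of $\psi_k$ on $S$. If $\hat\beta$ and $\beta^0$ both have the pattern $\tau_S$, then (\ref{KKTn.eq}) gives
$$\lambda\hat\tau_k=\lambda\gamma_k(S)^T\tau_S+2(r,\epsilon).$$
This forces $(r,\epsilon)<0$, an event that does not depend on $\lambda$ and has probability at most $1/2$.

{\bf Part 2.} Run the proof of Theorem \ref{RIP.thm} on the interval $[\lambda,\infty)$, with $\hat\tau$ in place of $\tau^*$. At a limit point $\lambda'\ge\lambda$, take $z=(\lambda'\hat\tau-\xi)_\cN$, so that again $h_\cN=-\Theta(\cN)z/2$. For $k\in F$, the entry $z_k$ has the sign of $\hat\tau_k$, so $z_kh_k\ge0$, and (\ref{angle.eq}) follows as before. Now $|z_k|\ge\lambda'-\lambda_0$ on $F$ and $|z_j|\le\lambda'+\lambda_0\le L(\lambda'-\lambda_0)$ on $S$. The right side of (\ref{angle.eq}) is therefore at least $m/(m+L^2s)$, which is the required contradiction. The $\ell_2$-bound follows by solving (\ref{KKTn.eq}) on $S\cup\hat S$. \eop

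With $\delta=\delta(S,N)$ and $\rho:=\delta\sqrt{s/((1-\delta^2)m)}$, the condition in Part 2 says that $\rho<1$ and $\lambda>\lambda_0(1+\rho)/(1-\rho)$. For $N\ge4s/3$, the error bound of \citet{Z26} assumes twice this level of regularization (with $\delta=\delta_N$), and it carries a factor $(1-\rho)^{-2}$. That paper also treats low-rank matrices, and a larger threshold for error bounds when $N<4s/3$; we do not consider these.

\section{Discussion}\label{disc.sec}

\citet{GB} showed that irrepresentability is stronger than compatibility. For guarantees over all active sets, the present results say by how much. For normalized designs, the irrepresentable condition yields restricted eigenvalues of the optimal order, and with a margin it yields bounded cumulative coherence. For all designs with $p>6n$ it confines the sparsity to $s=O(\sqrt n)$, whereas compatibility allows $s$ of order $n/\log(p/n)$.

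The restriction $s=O(\sqrt n)$ is a price of exact selection. Gaussian designs have $\delta_N\le\delta$ with high probability once $n$ exceeds a multiple of $\delta^{-2}N\log(ep/N)$ \citep[Chapter 9]{FR}. By Theorem \ref{RIP.thm}, for $1\le m\le s$, a number of observations of order $(s^2/m)\log(ep/s)$ therefore gives fewer than $m$ false positives, for all $s$-sparse targets at once.

Two questions remain. We have proved a nearly matching lower bound over all designs only for $m=1$, and we do not know whether order $s^2/m$ is necessary in general. Also, when $p$ is not polynomial in $s$, a factor $\log s$ separates Theorem \ref{rank.thm} from the random construction. Removing it from the lower bound would improve the bound of \citet{A} for nearly orthogonal vectors as well.

\end{document}
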